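\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dist}{{\rm dist}}
\newcommand{\R}{{\bf R}}
\newcommand{\fin}{\hfill $//$}

\title{A short proof of the series improvement of higher-order Rellich inequalities in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Barbatis' series improvement of the higher-order $L^p$ Rellich inequalities on a Riemannian manifold, and of the sharpness of each term. All orders are treated by one computation, and the technical restriction on the parameters in the original theorem is removed.

\medskip

\noindent {\bf AMS Subject Classification:} 26D10 (35A23, 35J30)\newline
{\bf Keywords:} Rellich inequality, Picone inequality, iterated logarithms, best constants
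\end{abstract}

\section{Introduction}

Let $1<p<\infty$ and let $m$ be a positive integer. For a range of exponents $\gamma$, Davies and Hinz \cite{DH} found the best constant $A$ in the Rellich inequality
\begin{equation}
\int_{\R^N}\frac{|\Delta^{m/2}u|^p}{|x|^{\gamma}}\,dx\geq A\int_{\R^N}\frac{|u|^p}{|x|^{\gamma+mp}}\,dx,
\qquad u\in C_c^{\infty}(\R^N\setminus\{0\}),
\label{dh}
\end{equation}
where $\Delta^{m/2}$ means $\nabla\Delta^{(m-1)/2}$ for odd $m$. Barbatis \cite{B2} replaced $|x|$ by the distance to a surface in a Riemannian manifold. He showed that, when this distance is bounded, an infinite series of sharp logarithmic terms can be added on the right. Our purpose is to give a simpler proof of his result.

Series of this kind were obtained earlier in Euclidean space: for $m=1$ in \cite{BFT}, for $m=2$ in \cite{BT}, and for $p=2$ in \cite{B1,TZ}. For other remainder terms and later developments see \cite{CM,GGM,GLMP,MNSS}. We know of no proof of the full theorem other than the one in \cite{B2}.

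Let $\Omega$ be a domain in a Riemannian manifold $M$, let $K\subset M$ be closed and non-empty, and put $d(x)=\dist(x,K)$. We fix real numbers $k$ and $\gamma$; in the examples $K$ is a surface of codimension $k$. As in \cite{B2}, functions are real-valued. The remainder terms are built from
\[
X_1(t)=(1-\log t)^{-1},\qquad X_{i+1}(t)=X_1(X_i(t)),\qquad 0<t\leq 1.
\]
For $0\leq j\leq m-1$ we set
\[
a=\frac{k-\gamma-mp}{p},\qquad
c_j=\begin{cases} a+j, & j \mbox{ even},\\ k-1-a-j, & j\mbox{ odd},\end{cases}
\]
and, provided no $c_j$ vanishes,
\begin{equation}
A=\prod_{j=0}^{m-1}|c_j|^p,\qquad B=\frac{p-1}{2p}\,A\sum_{j=0}^{m-1}c_j^{-2}.
\label{AB}
\end{equation}
These are the constants $|A(m,\gamma)|$ and $|B(m,\gamma)|$ of \cite{B2}, since
\[
c_{2i}=\frac{k-\gamma-(m-2i)p}{p},\qquad c_{2i-1}=\frac{pk-k+\gamma+(m-2i)p}{p}.
\]

\begin{theorem}
{\bf (improved Rellich inequality)} Let $k-kp<\gamma<k-mp$. Suppose that $R=\sup_{\Omega}d$ is finite and that
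\begin{equation}
d\Delta d\geq k-1\quad\mbox{as distributions in }\Omega\setminus K.
\label{geom}
\end{equation}
Then there is $D_0\geq R$ such that, for $D\geq D_0$ and $u\in C_c^{\infty}(\Omega\setminus K)$,
\begin{equation}
\int_{\Omega}\frac{|\Delta^{m/2}u|^p}{d^{\gamma}}\,dx\geq
A\int_{\Omega}\frac{|u|^p}{d^{\gamma+mp}}\,dx
+B\sum_{i=1}^{\infty}\int_{\Omega}X_1^2\cdots X_i^2\,\frac{|u|^p}{d^{\gamma+mp}}\,dx,
\label{main}
\end{equation}
where $X_j=X_j(d(x)/D)$.
\label{thm:main}
\end{theorem}

This contains \cite[Theorem 1]{B2}, which is stated for $0\leq\gamma<k-mp$ and under a further hypothesis $(*)$. That hypothesis excludes one value of $\gamma$ when $m\geq 2$ and $p\leq(13+\sqrt{105})/4$. Condition (\ref{geom}) holds, for example, when $K$ is an affine subspace of $\R^N$ or a point of a Cartan--Hadamard manifold; see \cite{B2}.

The second theorem, which is \cite[Theorem 2]{B2}, says that no term of the series can be improved.

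\begin{theorem}
{\bf (optimality)} Let $\Omega\subset\R^N$, and let $K$ be an affine subspace of codimension $k\in\{1,\ldots,N\}$ that meets $\Omega$. Let $\gamma$ be any real number for which $B$ is defined, and let $D\geq\sup_{\Omega}d$, $r\geq 1$, $\theta\in\R$ and $C>0$. Suppose that
\begin{equation}
\int_{\Omega}\frac{|\Delta^{m/2}u|^p}{d^{\gamma}}\,dx\geq
\int_{\Omega}\Big(A+B\sum_{i=1}^{r-1}X_1^2\cdots X_i^2+CX_1^2\cdots X_{r-1}^2X_r^{\theta}\Big)
\frac{|u|^p}{d^{\gamma+mp}}\,dx
\label{hyp}
\end{equation}
for all $u\in C_c^{\infty}(\Omega\setminus K)$. Then {\rm (i)} $\theta\geq 2$, and {\rm (ii)} $C\leq B$ if $\theta=2$.
\label{thm:opt}
\end{theorem}

The proof of (\ref{main}) in \cite{B2} starts from the weighted series Hardy inequality of \cite{BT}. It treats $m=2$ by expanding a three-parameter multiplier to third order, and then proceeds by induction on $m$. The parameters must be tuned to make the cubic terms positive, and this is the source of $(*)$.

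We use two observations instead. First, the cubic terms need not be computed: an error $O(X_1^3)$ of either sign is absorbed by enlarging $D$. Second, a single comparison function, with no parameters to tune, gives a potential for order $m$ directly. Expanding it to second order produces $A$ and $B$ at once, and no Hardy inequality is needed. For Theorem \ref{thm:opt}, one family of compactly supported test functions replaces the $r+1$ successive limits of \cite{B2}, so there are no divergent integrals to cancel.

The tools themselves are known. Proposition \ref{prop:picone} below is a chain of Picone inequalities. The first-order one is in \cite{AH}; the second-order one is in \cite{J} and was applied to Rellich inequalities in \cite{RS}. An analogous chain on the discrete half-line, along the successive differences of one positive sequence, appears in \cite{SW}. The functions $\eta$, $\zeta$ and the differential equation linking them come from \cite{BFT}. The logarithmic variable is the classical Emden--Fowler one, used for Rellich inequalities in \cite{CM,MNSS}. Cutting off a positive solution on a logarithmic scale is a standard way to prove sharpness; see, e.g., \cite{DP}. Everything we need from these sources is proved below.

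Section 2 contains the proof of Theorem \ref{thm:main}, and Section 3 that of Theorem \ref{thm:opt}.

\section{The Rellich inequality}

For $s>1$ define $\ell_1=s$, $\ell_{i+1}=1+\log\ell_i$ and
\[
h_i=\frac{1}{\ell_1\cdots\ell_i},\qquad \eta_r=\sum_{i=1}^rh_i,\qquad \zeta_r=\sum_{i=1}^rh_i^2 .
\]
Thus $X_i(t/D)=1/\ell_i(s)$ when $s=1+\log(D/t)$. Each $h_i$ is decreasing, and differentiation gives in turn
\begin{equation}
(\log\ell_i)'=h_i,\qquad h_i'=-h_i\eta_i,\qquad 2\eta_r'+\eta_r^2=-\zeta_r .
\label{ric}
\end{equation}

We write $g=O_*(s^{-n})$ if $g^{(l)}=O(s^{-n-l})$ as $s\to\infty$ for every $l\geq 0$. Such estimates can be added, multiplied and differentiated. Also $G(g)=O_*(1)$ if $g=O_*(s^{-1})$ and $G$ is smooth near $0$.

\begin{lemma}
The series $\eta=\sum_{i\geq1}h_i$ and $\zeta=\sum_{i\geq1}h_i^2$ converge for $s>1$, and $2\eta'+\eta^2=-\zeta$. The functions $h_r$, $\eta_r$ and $\eta$ are $O_*(s^{-1})$.
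\label{lem:eta}
\end{lemma}
{\em Proof.} Put $h_0=1$. The inequality $\log\ell\geq 2(\ell-1)/(\ell+1)$ for $\ell>1$ gives
\[
h_i\leq\frac{2h_{i-1}}{\ell_i-1}-\frac{2h_i}{\ell_{i+1}-1},
\]
and so $\eta\leq 2/(s-1)$. Leibniz' rule applied to $h_i'=-h_i\eta_i$ gives $|h_i^{(n)}|\leq n!\,\eta^nh_i$, by induction on $n$. Hence the series for $\eta$ can be differentiated termwise, and $|\eta^{(n)}|\leq n!\,\eta^{n+1}$. The identity follows from (\ref{ric}). \fin

\medskip

The geometry enters only through the next proposition. For functions of $t>0$ let
\[
T_jf=-f'\quad(j\mbox{ even}),\qquad T_jf=f'+\frac{k-1}{t}f\quad(j\mbox{ odd}),
\]
so that $-T_1T_0$ is the radial Laplacian in dimension $k$.

\begin{prop}
Assume (\ref{geom}). Let $v_0,\ldots,v_m$ and $\phi_0,\ldots,\phi_m$ be positive smooth functions on $(0,R]$ such that
\begin{equation}
v_{j+1}=T_jv_j,\qquad \phi_j=T_{j+1}\phi_{j+1},\qquad 0\leq j<m.
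\label{chain}
\end{equation}
For $u\in C_c^{\infty}(\Omega\setminus K)$ put $E_j=\int_{\Omega}\phi_j(d)\,v_j(d)^{1-p}\,|\Delta^{j/2}u|^p\,dx$. Then $E_0\leq E_m$.
\label{prop:picone}
\end{prop}
{\em Proof.} It suffices to treat $m=1$ and $m=2$. Indeed, applied to $\Delta^iu$ with the indices shifted by $2i$, these cases give $E_{2i}\leq E_{2i+1}$ and $E_{2i}\leq E_{2i+2}$.

We omit the argument $d$. Let $f>0$ be smooth on $(0,R]$, and let $\psi\geq0$ be Lipschitz with compact support in $\Omega\setminus K$. By approximation we may test (\ref{geom}) with $f\psi/d$. Since $|\nabla d|=1$ almost everywhere in $\Omega\setminus K$, this gives
\begin{equation}
\int_{\Omega}(T_1f)\,\psi\,dx\leq-\int_{\Omega}f\,\nabla d\cdot\nabla\psi\,dx .
\label{weak}
\end{equation}
We put $z=u/v_0$, and use Young's inequality in the form
\begin{equation}
p|z|^{p-1}y-(p-1)|z|^pv\leq v^{1-p}y^p,\qquad y\geq0,\quad v>0.
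\label{young}
\end{equation}

(i) $m=1$. Take $f=\phi_1$ and $\psi=v_0^{1-p}|u|^p$ in (\ref{weak}). Since $\nabla v_0=-v_1\nabla d$,
\[
E_0\leq\int_{\Omega}\phi_1\big(p|z|^{p-1}|\nabla u|-(p-1)|z|^pv_1\big)dx\leq E_1 .
\]

(ii) $m=2$. With $f=\phi_1$ and $f=v_1$, (\ref{weak}) says that $-\Delta\phi_2\geq\phi_0$ and $-\Delta v_0\geq v_2$ weakly. For $\delta>0$ let $\Phi(z)=(z^2+\delta^2)^{p/2}-\delta^p$ and $\Psi(z)=z\Phi'(z)-\Phi(z)$. The functions $\Phi$, $\Phi''$ and $\Psi$ are non-negative, and $\Phi$, $\Phi'$ and $\Psi$ vanish at $0$. From $v_0\nabla z=\nabla u-z\nabla v_0$ and $\Psi'=z\Phi''$ we obtain $\nabla(v_0\Phi)=\Phi'\nabla u-\Psi\nabla v_0$ and then
\begin{align*}
\int_{\Omega}\phi_0v_0\Phi\,dx
&\leq\int_{\Omega}\nabla\phi_2\cdot(\Phi'\nabla u-\Psi\nabla v_0)\,dx\\
&=\int_{\Omega}\Big(\nabla(\phi_2\Phi')\cdot\nabla u-\nabla(\phi_2\Psi)\cdot\nabla v_0-\phi_2v_0\Phi''|\nabla z|^2\Big)dx\\
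&\leq\int_{\Omega}\phi_2\big(|\Phi'|\,|\Delta u|-\Psi v_2\big)dx .
\end{align*}
As $\delta\to0$, the functions $\Phi$, $|\Phi'|$ and $\Psi$ converge boundedly to $|z|^p$, $p|z|^{p-1}$ and $(p-1)|z|^p$. Hence $E_0\leq E_2$ by (\ref{young}). \fin

\medskip

In the variable $s={\rm const}-\log t$ the operators $T_j$ have constant coefficients. Writing $\partial$ for differentiation in $s$, we have
\begin{equation}
\begin{aligned}
T_j\big(t^{-a-j}f(s)\big)&=t^{-a-j-1}\big(c_j+(-1)^j\partial\big)f,\\
T_{j+1}\big(t^{a+j+1-k}f(s)\big)&=t^{a+j-k}\big(c_j-(-1)^j\partial\big)f .
\end{aligned}
\label{ef}
\end{equation}
We therefore introduce the polynomial
\[
P(\lambda)=\prod_{j=0}^{m-1}\big(c_j+(-1)^j\lambda\big)=P(0)\,(1+\alpha\lambda+\beta\lambda^2+\cdots).
\]
Here $\alpha$ and $\beta$ are the first two elementary symmetric functions of the numbers $(-1)^j/c_j$, with $\beta=0$ if $m=1$. Hence
\begin{equation}
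\sigma:=\alpha^2-2\beta=\sum_jc_j^{-2},\qquad A=|P(0)|^p,\qquad B=\frac{p-1}{2p}A\sigma .
\label{sigma}
\end{equation}

\begin{lemma}
Suppose that all $c_j$ are positive, and let $w>0$ solve $w'/w=\eta/p$.
\begin{enumerate}
\item[{\rm (i)}] Any function obtained from $w$ by finitely many operations $f\mapsto f^{p-1}$ and $f\mapsto(c_j\pm\partial)f$ is positive for large $s$.
\item[{\rm (ii)}] Let $F=(P(\partial)w)^{p-1}$ and $V=w^{1-p}P(-\partial)F$. Then $V=A+B\zeta+O(s^{-3})$.
\end{enumerate}
\label{lem:exp}
\end{lemma}
{\em Proof.} Call $f$ {\em slow} if it is positive for large $s$ and $g=f'/f$ is $O_*(s^{-1})$. By Lemma \ref{lem:eta}, $w$ is slow. If $f$ is slow, then so are $f^{p-1}$ and $(c_j\pm\partial)f=(c_j\pm g)f$. This proves (i).

For slow $f$ we have $f''/f=g'+g^2$ and, by induction, $f^{(n)}/f=O_*(s^{-n})$. Expanding the logarithm, we get
\begin{equation}
\log\frac{P(\pm\partial)f}{P(0)f}=\pm\alpha g+\beta g'-\frac{\sigma}{2}g^2+O_*(s^{-3}).
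\label{log}
\end{equation}
Now take $f=w$, so that $g=\eta/p$. Differentiating (\ref{log}) gives $F'/F=(p-1)(g+\alpha g')+O_*(s^{-3})$. We apply (\ref{log}) to both factors of
\[
\frac{V}{A}=\Big(\frac{P(\partial)w}{P(0)w}\Big)^{p-1}\,\frac{P(-\partial)F}{P(0)F}
\]
and find, up to terms $O(s^{-3})$,
\begin{align*}
\frac{1}{p-1}\log\frac{V}{A}
&=\Big[\alpha g+\beta g'-\frac{\sigma}{2}g^2\Big]+\Big[-\alpha(g+\alpha g')+\beta g'-\frac{\sigma}{2}(p-1)g^2\Big]\\
&=-\sigma\Big(g'+\frac{p}{2}g^2\Big)=-\frac{\sigma}{2p}(2\eta'+\eta^2)=\frac{\sigma}{2p}\,\zeta .
\end{align*}
Since $\zeta=O(s^{-2})$, exponentiating and using (\ref{sigma}) proves (ii). \fin

\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}.} All $c_j$ are positive, because $c_j\geq a>0$ for even $j$ and $c_j\geq(pk-k+\gamma)/p>0$ for odd $j$. Let $w$, $F$ and $V$ be as in Lemma \ref{lem:exp}, and fix $L>0$ such that $V\geq A+B\zeta-\frac12BLs^{-3}$ for large $s$. Every term of $\zeta$ is decreasing and the first is $s^{-2}$, so
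\[
\zeta(s)-\zeta(s+L)\geq\frac{1}{s^2}-\frac{1}{(s+L)^2}\geq\frac{L}{2s^3},\qquad s\geq L.
\]
Thus a shift absorbs the error: for a sufficiently large $s_0>1$,
\begin{equation}
V(s)\geq A+B\zeta(s+L),\qquad s\geq s_0 .
\label{shift}
\end{equation}

For $0<t\leq R$ put $s=s_0+\log(R/t)$ and
\[
v_0=t^{-a}w(s),\qquad \phi_m=t^{a+m-k}F(s),
\]
and define the other $v_j$ and $\phi_j$ by (\ref{chain}). By (\ref{ef}) and Lemma \ref{lem:exp}(i), they are all positive on $(0,R]$ if $s_0$ is large enough. Moreover $v_m=t^{-a-m}P(\partial)w$ and $\phi_0=t^{a-k}P(-\partial)F$. Since $(a+m)p=k-\gamma$, it follows that
\[
\phi_mv_m^{1-p}=t^{-\gamma},\qquad \phi_0v_0^{1-p}=t^{-\gamma-mp}V(s).
\]
Proposition \ref{prop:picone} and (\ref{shift}) now give, with $t=d(x)$,
\[
\int_{\Omega}\frac{|\Delta^{m/2}u|^p}{d^{\gamma}}\,dx\geq\int_{\Omega}\big(A+B\zeta(s+L)\big)\frac{|u|^p}{d^{\gamma+mp}}\,dx .
\]
If $D\geq D_0:=Re^{s_0+L-1}$, then $s+L\leq1+\log(D/d)$, and so $\zeta(s+L)\geq\sum_iX_1^2\cdots X_i^2$. This proves (\ref{main}). \fin

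\section{Optimality of the constants}

In this section the $c_j$ are non-zero but may have either sign. Fix $r\geq1$ and write $h=h_r$. Since $1/h\leq s(1+\log s)^{r-1}$,
\begin{equation}
\int_1^{\infty}s^{-\mu}h^{-1}ds<\infty\qquad\mbox{for }\mu>2 .
\label{int}
\end{equation}
Choose a smooth function $\chi:\R\to[0,1]$ that is positive exactly on $(1,2)$. For small $\epsilon>0$ put
\[
\tau=\epsilon\log\ell_r(s),\qquad f(s)=h^{-1/p}\chi(\tau)^{4m}.
\]
Then $\tau'=\epsilon h$, and $f^p=\xi(\tau)^2/h$ with $\xi=\chi^{2mp}$. The function $f$ is smooth, and its support is a compact interval that moves to infinity as $\epsilon\to0$. All estimates below are uniform in $\epsilon$. Since $h'/h=-\eta_r$ and $\tau'$ are $O_*(s^{-1})$, the product and chain rules give
\begin{equation}
f^{(n)}=O\big(s^{-n}h^{-1/p}\chi(\tau)^{4m-n}\big),\qquad 0\leq n\leq m .
\label{der}
\end{equation}

\begin{lemma}
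As $\epsilon\to0$,
\[
\int|P(\partial)f|^p\,ds=\int(A+B\zeta_r)f^p\,ds+O(1).
\]
\label{lem:test}
\end{lemma}
{\em Proof.} We work on the interval where $f>0$, and write $P(\partial)f=P(0)f\,(1+y)$. By (\ref{der}), $f^{(n)}/f=O(s^{-n}\chi^{-m})$ for $n\leq m$, so
\[
y=\alpha\frac{f'}{f}+\beta\frac{f''}{f}+O(s^{-3}\chi^{-m})=O(s^{-1}\chi^{-m}).
\]
For all real $y$ we have $|1+y|^p=1+py+\frac12p(p-1)y^2+O(|y|^3+|y|^{p+3})$. The exponent $4m$ ensures that $f^p\chi^{-m(p+3)}\leq h^{-1}$. Therefore
\[
|P(\partial)f|^p=A\Big(f^p+pf^{p-1}(\alpha f'+\beta f'')+\frac{p(p-1)}{2}\alpha^2f^{p-2}f'^2\Big)+O(s^{-3}h^{-1}).
\]
Now $\int f^{p-1}f'\,ds=0$ and $\int f^{p-1}f''\,ds=-(p-1)\int f^{p-2}f'^2\,ds$. By (\ref{sigma}) and (\ref{int}),
\begin{equation}
\int|P(\partial)f|^p\,ds=A\int f^p\,ds+B\int p^2f^{p-2}f'^2\,ds+O(1).
\label{quad}
\end{equation}
Finally, $f^{p/2}=h^{-1/2}\xi(\tau)$ and (\ref{ric}) give
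\[
p^2f^{p-2}f'^2=h^{-1}\big(\eta_r\xi(\tau)+2\epsilon h\xi'(\tau)\big)^2=\zeta_rf^p+2(\eta_rf^p)'+4\epsilon^2h\,\xi'(\tau)^2 .
\]
The last two terms have integrals $0$ and $4\epsilon\int_1^2\xi'^2\,d\tau$, and the lemma follows. \fin

\medskip

\noindent{\bf Proof of Theorem \ref{thm:opt}.} Choose Euclidean coordinates $x=(x',x'')\in\R^k\times\R^{N-k}$, centred at a point of $K\cap\Omega$, in which $d=|x'|$. Let $s=1+\log(D/d)$ and
\[
u(x)=\varphi(x'')\,d^{-a}f(s).
\]
Here $\varphi\not\equiv0$ is a fixed smooth function supported near the origin, and $\varphi=1$ if $k=N$. For small $\epsilon$ we have $u\in C_c^{\infty}(\Omega\setminus K)$.

By (\ref{ef}), the part of $\Delta^{m/2}u$ in which no derivative falls on $\varphi$ has modulus $|\varphi|\,d^{-a-m}|P(\partial)f|$. The other terms contain at most $m-1$ derivatives in $x'$, so by (\ref{der}) they are $O(d^{1-a-m}h^{-1/p})$. Hence, on the support of $u$,
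\begin{equation}
\frac{|\Delta^{m/2}u|^p}{d^{\gamma}}=d^{-k}\Big(|\varphi|^p|P(\partial)f|^p+O(d/h)\Big),\qquad
\frac{|u|^p}{d^{\gamma+mp}}=d^{-k}|\varphi|^pf^p .
\label{red}
\end{equation}
In polar coordinates $|x'|^{-k}dx'$ becomes a constant multiple of $ds$. Since $d=De^{1-s}$, the error term in (\ref{red}) contributes $O(1)$. Thus (\ref{hyp}) and Lemma \ref{lem:test} give
\[
C\int\ell_r^{2-\theta}h^2f^p\,ds\leq B\int h^2f^p\,ds+O(1).
\]
Since $h^2f^p\,ds=\epsilon^{-1}\xi^2\,d\tau$ and $\ell_r=e^{\tau/\epsilon}$, this reads
\[
C\int_1^2e^{(2-\theta)\tau/\epsilon}\,\xi^2\,d\tau\leq B\int_1^2\xi^2\,d\tau+O(\epsilon).
\]
Let $\epsilon\to0$. If $\theta<2$, the left-hand side tends to infinity, which is impossible. If $\theta=2$, we obtain $C\leq B$. \fin

\begin{remark}
{\rm Suppose that $\nu\geq1$ of the $c_j$ vanish, so that (\ref{AB}) does not define $B$. As a function of $\gamma$, $B$ has a finite limit at such a point exactly when $\nu p\geq2$. Theorem \ref{thm:opt} holds with this limiting value, since (\ref{quad}) still holds. Indeed, if $\nu p>2$, then $A=B=0$ and $|P(\partial)f|^p=O(s^{-\nu p}h^{-1})$ by (\ref{der}). If $\nu=1$ and $p=2$, then $A=0$, $4B=P'(0)^2$ and $|P(\partial)f|^2=4Bf'^2+O(s^{-3}h^{-1})$. In both cases (\ref{int}) applies.}
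\end{remark}

\begin{remark}
{\rm The proof also gives the extension of Theorem \ref{thm:opt} to curved $K$ that was anticipated in \cite{B2}. Suppose that, near some point of $K\cap\Omega$, the set $K$ is a smooth submanifold of $M$ of codimension $k$. In Fermi coordinates $(x',x'')$ we have $d=|x'|$, and the metric at points of $K$ is $|dx'|^2+g_K$. Comparing principal symbols, we see that in $\Delta^{m/2}-\Delta_{x'}^{m/2}$ the derivatives of order $m$ in $x'$ have coefficients $O(d)$. All other coefficients are bounded, so (\ref{red}) still holds. The volume element is $(1+O(d))\,dx'\,d{\rm vol}_K$, and the term $O(d)$ again contributes $O(1)$. The rest of the proof is unchanged.}
\end{remark}

\end{document}
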